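\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Two-point concentration of maximum induced forests\\ and other sparse subgraphs in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} Maximum sizes of sparse induced subgraphs of dense binomial random graphs take one of two consecutive values. For $p\ll n^{-2/3}$ this fails already for independent sets. We show that fixing the degrees restores 2-point concentration, for a wide range of graph classes and down to polylogarithmic degree. If $(\ln n)^{1000}\le d\le n^{1/3}/(\ln n)^{1000}$, then the maximum size of an induced forest in the random $d$-regular graph is concentrated in two values, and hence so is the decycling number. The same holds for forests of bounded degree, for planar graphs, for every proper minor-closed class containing all forests, and for every monotone class of bounded degree that allows adding isolated vertices. We count clusters of solutions without describing them. The main tool is a variance inequality for isomorphism-invariant functions of regular graphs.

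\section{Introduction}

The \emph{size} of a graph is its number of vertices. For a graph class $\cP$ and a graph $G$, let $X_{\cP}(G)$ be the maximum size of an induced subgraph of $G$ that belongs to $\cP$. A class is \emph{monotone} if it is closed under taking subgraphs. We call a non-empty class \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(a)] it is monotone, has bounded maximum degree, and is closed under adding isolated vertices;
\item[(b)] it is minor-closed, contains all forests, and does not contain all graphs.
\end{itemize}
Forests, planar graphs and graphs of treewidth at most $t\ge1$ are of type (b). Forests of maximum degree at most $\Delta$, all graphs of maximum degree at most $\Delta$, and edgeless graphs are of type (a).

Let $G_{n,d}$ be a uniformly random $d$-regular graph on $[n]$, where $dn$ is even. We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$''. Section~\ref{s:bin} recalls what is known in the binomial model, Section~\ref{s:reg} states our results, and Section~\ref{s:meth} describes the method.

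\subsection{Binomial random graphs}\label{s:bin}

For constant $p$, the independence number of $G(n,p)$ is concentrated in two values \cite{BE,Mat}. The study of induced trees goes back to Erd\H{o}s and Palka \cite{EP}, and 2-point concentration for constant $p$ is now known for
\begin{itemize}
\item trees \cite{KSZ} and forests \cite{KZ};
\item trees and forests of bounded degree, by Akhmejanova, Kozhevnikov and Zhukovskii \cite{AKZ};
\item every class with arbitrarily large members in which each large $k$-vertex member has a deletable vertex of degree $o(k)$, by Akhmejanova and Kozhevnikov \cite{AK}.
\end{itemize}
For $1/n\ll p=o(1)$, the paper \cite{AKZ} locates the largest induced forest of bounded degree in an interval of length $o(1/p)$. Hofstad \cite{H} proved 2-point concentration for trees when $p\gg n^{-1/2}(\ln n)^{3/2}$. For the independence number, Bohman and Hofstad proved it in $G(n,p)$ for $p\ge n^{-2/3+\varepsilon}$ \cite{BH} and in $G(n,m)$ for $m\ge n^{5/4+\varepsilon}$ \cite{BH2}. An argument of Sah and Sawhney (see \cite{BH}) shows that it fails in $G(n,p)$ when $1/n\ll p\ll n^{-2/3}$, because the number of edges fluctuates.

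\subsection{Random regular graphs}\label{s:reg}

For growing $d$, the independence number of $G_{n,d}$ was located up to $o(n/d)$ in \cite{FL,CFRR}. Ding, Sly and Sun \cite{DSS} proved that it has bounded fluctuations for every large fixed $d$; their formula for the independence ratio has been extended to all $d\ge20$ in \cite{IR}. The proof in \cite{DSS}, like those in \cite{BH,BH2}, rests on an explicit local description of the families of nearly equal independent sets. Acyclicity is not a local condition, and we know no such description for forests. Bounds on induced forests in regular graphs appear in \cite{BWZ,HPT,HW}.

Our main result covers all admissible classes at once. Its range lies entirely below the density $n^{-2/3}$.

\begin{theorem}\label{th:main}
Let $\cP$ be admissible and let $(\ln n)^{1000}\le d\le n^{1/3}/(\ln n)^{1000}$. There is an integer $f=f(n,d)=(2+o(1))\frac nd\ln d$ such that whp
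$$X_{\cP}(G_{n,d})\in\{f,f+1\}.$$
\end{theorem}

Following \cite{AKZ}, let $a_\Delta=\min_{x>0}x^{-1}\sum_{j<\Delta}x^j/j!$ for $\Delta\ge3$.

\begin{corollary}\label{cor}
In this range of $d$, the maximum size of an induced forest of maximum degree at most $\Delta\ge 3$ in $G_{n,d}$ is concentrated in two values, which equal $\frac{2n}{d}(\ln(a_\Delta d)+o(1))$. For forests, planar graphs and every other class of type (b), the two values equal $\frac{2n}{d}(\ln(ed)+o(1))$.
\end{corollary}

The proof specifies $f$ through an expectation and does not give a closed formula for it. We have not optimised the exponent $1000$. The proof uses monotonicity, so it does not cover trees. It also does not cover the remaining degrees, where we expect the same answer.

\begin{conjecture}
The conclusion of Theorem~\ref{th:main} holds whenever $d\to\infty$ and $d=o(n)$.
\end{conjecture}

\subsection{A variance inequality}\label{s:meth}

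A \emph{ladder} $L$ of length $i$ in $G$ is a sequence of distinct vertices $u_0,v_0,\dots,u_i,v_i$ such that, for each $j\in[i]$, the pairs $u_{j-1}u_j$, $v_{j-1}v_j$ are edges and the pairs $u_{j-1}v_j$, $v_{j-1}u_j$ are not. The $j$-th \emph{rung} is the switching that replaces these two edges by these two non-edges. For $T\subseteq[i]$, let $G_T$ be obtained by applying the rungs in $T$, and put
$$\partial_Lh(G)=\sum_{T\subseteq[i]}(-1)^{|T|}h(G_T).$$
The ladder is \emph{exceptional} if $u_i$ or $v_i$ has a neighbour in $L$ other than its predecessor, or if $u_i$ and $v_i$ have more than $d/2$ common neighbours.

\begin{theorem}\label{th:ladder}
There is $c>0$ such that the following holds for $4\le d\le cn$. Let $h$ be an isomorphism-invariant function of $d$-regular graphs on $[n]$. Let $A_i=\E\sum_L(\partial_Lh(G_{n,d}))^2$, where the sum is over all ladders of length $i$, and let $B_i$ be the same quantity for exceptional ladders. Then, for every $I\ge1$,
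$$\Var h(G_{n,d})\le\frac{A_I}{nd^I}+\sum_{i=1}^{I-1}\frac{B_i}{nd^i}.$$
\end{theorem}

Near the optimum, two induced subgraphs from $\cP$ are either almost equal or almost disjoint, so they form clusters. Such gaps are known for independent sets \cite{CE,GS}, and the idea of counting clusters comes from \cite{DSS}. We apply Theorem~\ref{th:ladder} to a smoothed count of clusters. A ladder can affect a cluster only by running along it, and a long ladder is very unlikely to run along two clusters. The contribution of a single cluster is removed by the smoothing. For this we pass from large noise to small noise by log-convexity, an idea used for spin glasses in \cite{Ch,HS}.

Theorem~\ref{th:ladder} is proved in Section~\ref{s:2}. Section~\ref{s:3} contains first moment estimates and defines clusters. Section~\ref{s:4} studies the expected number of clusters. Section~\ref{s:5} bounds its variance and proves Theorem~\ref{th:main} and Corollary~\ref{cor}.

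\section{Proof of Theorem~\ref{th:ladder}}\label{s:2}

Throughout the paper, $M=dn$.

\subsection{Ladders of length one}

We need a Poincar\'e inequality for switchings. For bipartite graphs, see \cite{TY}. We include a proof by the Bochner method of \cite{BCDP}.

\begin{claim}\label{cl:gap}
$\Var h(G_{n,d})\le A_1/M$.
\end{claim}

\begin{proof}
Join two $d$-regular graphs on $[n]$ if they differ by a switching. The resulting graph is connected \cite{Tay}; let $\mathcal L$ be its Laplacian. For a switching $t$ available in $G$, write $\nabla_t=h(tG)-h(G)$, and let $\Sigma=\sum_{G,t}\nabla_t^2=2\sum_Gh\mathcal Lh$. We have $\sum_G(\mathcal Lh)^2=\sum_G\sum_{t,t'}\nabla_t\nabla_{t'}$. Split the terms with $t\ne t'$ into three groups.

First, $t$ and $t'$ may involve disjoint sets of vertex pairs. Then $G,tG,t'G,tt'G$ form a 4-cycle, and the sum of $\nabla_t\nabla_{t'}$ over its corners is $(h(G)-h(tG)-h(t'G)+h(tt'G))^2\ge0$.

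Second, there may be two disjoint triples of vertices between which $G$ has exactly a perfect matching, with $t$ and $t'$ both turning it into another such matching. The six possible matchings give a \emph{block} of six graphs, determined by $(G,t,t')$. A block is a copy of $K_{3,3}$, whose nonzero Laplacian eigenvalues are at least $3$. So within a block $\sum_G\sum_{t\ne t'}\nabla_t\nabla_{t'}\ge(\frac32-1)\sum_{G,t}\nabla_t^2$. Given $(G,t)$, all but $O(d^2)$ of the $M$ oriented edges of $G$ extend $t$ to a block. This group therefore contributes at least $(M/2-O(d^2))\Sigma$.

Third, each $t$ has only $O(d^2)$ remaining partners $t'$. Indeed, $O(d^2)$ switchings create a given edge, and all but $O(d^2)$ of the switchings that remove a given edge of $t$ form a block with $t$. This group contributes at least $-O(d^2)\Sigma$.

The argument applies to any function, so every nonzero eigenvalue of $\mathcal L$ is at least $M-O(d^2)\ge M/2$. Each switching is the rung of a ladder of length $1$, and the claim follows.
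\end{proof}

\subsection{Extending a ladder}

It remains to show that $A_i\le A_{i+1}/d+B_i$. Fix the vertex sequence $L$ and consider the graphs $G$ in which it is a non-exceptional ladder. Call a vertex outside $L$ \emph{private} if it is adjacent to exactly one of $u_i,v_i$. By regularity, $u_i$ and $v_i$ have the same number $s\ge d/2-1$ of private neighbours. Redistributing these $2s$ vertices equally between $u_i$ and $v_i$ in all possible ways gives a family of $\binom{2s}{s}$ graphs. Such families partition the graphs under consideration.

Let $G^\sharp$ be obtained from $G$ by exchanging the two sets of private neighbours. Transposing the labels $u_i$ and $v_i$ maps $(G^\sharp)_T$ to $G_{T\triangle\{i\}}$. Hence $g=\partial_Lh$ satisfies $g(G^\sharp)=-g(G)$, and $g$ has mean zero on each family.

Exchanging one private neighbour $w$ of $u_i$ with one private neighbour $w'$ of $v_i$ makes the family a Johnson graph $J(2s,s)$, whose Laplacian has spectral gap $2s$. The change of $g$ under this exchange is $\partial_{(L,w,w')}h$, and $(L,w,w')$ is a ladder of length $i+1$. Summing over the family, we get
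$$\sum_Gg(G)^2\le\frac1{4s}\sum_G\sum_{w,w'}\big(\partial_{(L,w,w')}h(G)\big)^2 .$$
Since $4s\ge d$, summing over all families and all $L$ completes the proof. \qed

\section{Auxiliary claims}\label{s:3}

From now on, $\cP$ and $d$ are as in Theorem~\ref{th:main}, and $n$ is large. Implicit constants may depend on $\cP$. Put
$$\ell=\ln n,\quad \kappa=\frac{2n\ln d}{d},\quad a=\frac\kappa n,\quad r=\frac{\kappa}{\ell^{100}},\quad r_0=\Big\lceil\frac r{\ell^2}\Big\rceil,\quad \rho=\frac{r}{\ell^{10}},\quad \Delta_0=\Big\lceil\frac{\ln d}{\ln\ln d}\Big\rceil .$$
The bounds on $d$ give $d^2\ell^{10}+\kappa d^{-1/3}=o(\rho)$ and $\rho\ge n^{2/3}$. We call a quantity \emph{negligible} if it is $O(e^{-\sqrt n})$.

A \emph{solution} in a multigraph is a vertex set that induces a simple graph from $\cP$. Deleting edges preserves solutions, and subsets of solutions are solutions. A solution $\sigma$ spans $O(|\sigma|)$ edges; for type (b) this is Mader's theorem \cite{Mad}.

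We also use the pairing model. Each vertex carries $d$ \emph{points}, and a \emph{pairing} is a perfect matching of the $M$ points. A uniformly random simple pairing gives $G_{n,d}$.

\subsection{Edge probabilities}

\begin{claim}\label{cl:prob}
There is $p=(1+O(a))d/n$ with the following property. If $|W|\le5\kappa$ and $J\subseteq D\subseteq\binom W2$, then
$$\Pb\big(E(G_{n,d})\cap D=J\big)\le p^{|J|}e^{-p|D|+O(\rho)}.$$
Equality holds if $D=\binom W2$ and $J$ has maximum degree at most $\Delta_0$.
\end{claim}

\begin{proof}
Let $D=\binom W2$, $b=|J|$ and $s=d|W|-2b$. A uniform pairing induces $J$ on $W$ with probability
$$\prod_{v\in W}(d)_{\deg_Jv}\prod_{j<b}\frac1{M-1-2j}\prod_{j<s}\frac{M-2b-s-j}{M-2b-1-2j}
=\frac{\prod_v(d)_{\deg_Jv}}{M^b}\,e^{-\frac dn|D|+O(ab+\rho)},$$
where we used $a^3M=o(\rho)$. The numerator is at most $d^{2b}$. When the degrees are at most $\Delta_0$, it equals $d^{2b}e^{O(\rho)}$, and $ab=O(\rho)$. So both assertions hold for pairings, with $p=e^{Ca}d/n$ and a large constant $C$.

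Given that $W$ induces $J$, the expected number of loops and pairs of parallel edges is $O(d^2)$. With probability at least $1/2$ there are thus $O(d^2)$ of them. We remove them one by one, switching each offending edge with a distant non-loop edge disjoint from $W$. This does not change the graph on $W$. Hence at least an $M^{-O(d^2)}=e^{-O(\rho)}$ fraction of the pairings inducing $J$ are simple. This includes the case $W=\emptyset$, so both assertions pass to $G_{n,d}$.

For general $D$, sum over the other pairs of $W$ and use $1+p\le e^p$.
\end{proof}

\subsection{Weighted counts}

Let $\cP'=\cP$ for type (a). For type (b), let $\cP'$ be the class of forests of maximum degree at most $\Delta_0$. Let $\delta(H)$ be the least number of vertices whose deletion puts $H$ in $\cP'$. The \emph{weight} of $H$ is $p^{|E(H)|}$, and $\Lambda_k$ is the total weight of the graphs from $\cP'$ on $[k]$.

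\begin{claim}\label{cl:tame}
For $k\le2\kappa$, we have $\sum_Hp^{|E(H)|}e^{\delta(H)}\le\Lambda_ke^{O(\rho)}$, where the sum is over all $H\in\cP$ on $[k]$.
\end{claim}

\begin{proof}
Only type (b) needs a proof. Graphs in $\cP$ have balanced separators of size $O(\sqrt k)$ \cite{AST}. Iterating as in \cite{LT}, we find a set $S$ of $O(k/\sqrt d)$ vertices such that all components of $H-S$ have at most $d$ vertices. Let $F$ be a spanning forest of $H-S$, regarded as a forest on $[k]$. Let $\eta(F)$ be its number of vertices of degree above $\Delta_0$. Then $\delta(H)\le|S|+\eta(F)+|E(H-S)\setminus E(F)|$.

The choice of $S$ and of the edges meeting it contributes a factor $e^{O(k\ell/\sqrt d)}$. The edges of $H-S$ outside $F$ contribute at most $(1+ep)^{kd}$. So our sum is at most $e^{O(\rho)}\sum_Fp^{|E(F)|}e^{\eta(F)}$, where $F$ runs over all forests on $[k]$.

By the Pr\"ufer code, $j$ given vertices of a uniform labelled tree all have degree above $\Delta_0$ with probability at most $(\Delta_0!)^{-j}$. Applying this to each component, we get
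$$\sum_Fp^{|E(F)|}e^{\eta(F)}\le e^{2k/\Delta_0!}\sum_Fp^{|E(F)|},\qquad\text{where }\Delta_0!=d^{1-o(1)}.$$
By Markov's inequality, forests with $\eta(F)\le\kappa/\sqrt d$ carry at least half of the weight of all forests. Such a forest falls into $\cP'$ when we delete the edges at $\eta(F)$ vertices. So their total weight is at most $\Lambda_ke^{O(\kappa\ell/\sqrt d)}$.
\end{proof}

Put $\mu_k=\binom nk\Lambda_ke^{-p\binom k2}$. By Claims~\ref{cl:prob} and~\ref{cl:tame}, the expected number of solutions of size $k\le 2\kappa$ is $\mu_ke^{O(\rho)}$, both for $\cP$ and for $\cP'$. Moreover,
\begin{equation}\label{eq:ext}
1\le\Lambda_{k+1}/\Lambda_k\le\sum_{j\le\Delta_0}(kp)^j/j!=d^{o(1)}.
\end{equation}
Thus $\mu_k=d^{(1-k/\kappa+o(1))k}$ for $\kappa/2\le k\le2\kappa$, and $\mu_{k+1}/\mu_k=d^{-1+o(1)}$ for $k\sim\kappa$.

Let $k_0$ be the largest $k\le2\kappa$ with $\mu_k\ge e^{\rho\ell}$, and let $k_1=k_0+\lceil\rho\rceil$. Then $k_0\sim\kappa$ and
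$$\mu_{k_0-r_0}\le e^r,\qquad \mu_{k_0}\le e^{2\rho\ell},\qquad \mu_{k_1}\ge e^{\rho\ell/2},\qquad\mu_{k_0+r_0}\le e^{-r_0}.$$

\begin{claim}\label{cl:pairs}
Let $k_0-r_0\le k\le k_1$, and consider ordered pairs $(\sigma,\tau)$ of solutions of size $k$ for $\cP'$. The expected number of pairs with $|\sigma\setminus\tau|\le r/4$ is at most $\mu_ke^{O(\rho)}$. The expected number with $|\sigma\setminus\tau|\ge r/4$ and $|\sigma\cap\tau|\ge r/4$ is at most $e^{-r}$.
\end{claim}

\begin{proof}
Let $j=|\sigma\cap\tau|$ and $i=k-j$. The edges of $\tau$ that do not lie inside $\sigma$ form a graph from $\cP'$ on $\tau$, so their total weight is at most $\Lambda_k$. By Claim~\ref{cl:prob}, the expected number of pairs is at most
$$e^{O(\rho)}\mu_k^2\Big(\frac{ek^2}{jn}\,e^{pj/2}\Big)^j .$$
For $r/4\le j\le k/2$, the bracket is at most $\ell^{100}d^{-1/2+o(1)}\le d^{-1/4}$.

Alternatively, the total weight of these edges is $d^{o(i)}$, as in \eqref{eq:ext}. This gives the bound
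$$e^{O(\rho)}\mu_k\Big(\frac{e^2kn}{i^2}\,d^{-2+i/k+o(1)}\Big)^i .$$
For $r/4\le i\le k/2$, the bracket is at most $\ell^{200}d^{-1/2+o(1)}\le d^{-1/4}$. For $i\le r/4$, the inequality $(e^2y/i^2)^i\le e^{2\sqrt y}$ bounds the last factor by $\exp(\kappa d^{-1/2+o(1)})=e^{O(\rho)}$.
\end{proof}

\subsection{Clusters}

Let $Z_k(G)$ be the maximum number of solutions of size $k$ whose pairwise intersections have size at most $2r$. It is non-increasing in $k$, and $Z_k(G)\ge1$ if and only if $X_{\cP}(G)\ge k$. Call a simple graph \emph{good} if it has the following two properties, and \emph{bad} otherwise:
\begin{itemize}
\item[(G1)] any two solutions $\sigma,\tau$ of size at least $k_0$ satisfy $|\sigma\triangle\tau|\le r$ or $|\sigma\cap\tau|\le r$;
\item[(G2)] every set of at most $5\kappa$ vertices spans at most $1000\kappa\ln d$ edges.
\end{itemize}

\begin{claim}\label{cl:good}
We have $\Pb(G_{n,d}\text{ is bad})\le e^{-r_0/2}$, $\ \E Z_{k_0}^4\le e^{O(\rho\ell)}$ and $\E Z_{k_1}\ge n$.
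\end{claim}

\begin{proof}
By Claims~\ref{cl:prob} and~\ref{cl:tame}, with probability $1-e^{-r_0+O(\rho\ell)}$ every solution of size at least $k_0$ has size less than $k_0+r_0$ and induces a graph with $\delta<r_0$. It then contains a solution for $\cP'$ of size $k_0-r_0$ that misses fewer than $2r_0$ of its vertices. Now Claim~\ref{cl:pairs} gives (G1).

By Claim~\ref{cl:prob}, a given set of $\lfloor5\kappa\rfloor$ vertices violates (G2) with probability at most $e^{-100\kappa\ln d}$. There are at most $d^{6\kappa}$ such sets.

Any $j\le4$ sets of size $k_0$ with pairwise intersections at most $2r$ cover $j\binom{k_0}2-O(r^2)$ pairs, and $pr^2=o(\rho)$. So the expected number of such $j$-tuples of solutions is at most $\mu_{k_0}^je^{O(\rho)}$. This proves the second bound.

Let $Y$ count the solutions for $\cP'$ of size $k_1$. Let $Y'$ count their ordered pairs, equal ones included, with intersection larger than $2r$. Tur\'an's theorem gives $Z_{k_1}Y'\ge Y^2$. By Cauchy--Schwarz and Claim~\ref{cl:pairs}, $\E Z_{k_1}\ge(\E Y)^2/\E Y'\ge\mu_{k_1}e^{-O(\rho)}$.
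\end{proof}

Since $\rho\ell=o(r_0)$, Cauchy--Schwarz shows that bad graphs contribute negligibly to the first two moments of $Z_k$ for $k\ge k_0$. This remains true after a union bound over $n^{O(\ell)}$ uniformly distributed graphs. We use this fact freely.

In a good graph $G$, the relation $|\sigma\triangle\tau|\le r$ is an equivalence on the solutions of size at least $k_0$. Its classes are the \emph{clusters}. The \emph{height} of a cluster is the largest size of its members; by (G1), it is at most $k_0+r$. For $k\ge k_0$, exactly $Z_k(G)$ clusters have height at least $k$.

We also use the clusters of $G$ to classify solutions of nearby multigraphs. Let $|R|\le\rho$, and let $G'$ be a multigraph with $G'-R=G-R$. If $\sigma$ is a solution of size $k\ge k_1$ in $G'$, then $\sigma\setminus R$ lies in a cluster $C$ of $G$. We say that $\sigma$ \emph{belongs to} $C$. Enlarging $R$ does not change $C$. The next claim is immediate from (G1).

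\begin{claim}\label{cl:belong}
Two such sets, possibly for different $G'$, satisfy $|\sigma\triangle\tau|\le2r$ if they belong to the same cluster, and $|\sigma\cap\tau|\le2r$ otherwise. In particular, $Z_k(G')$ is the number of clusters of $G$ to which some solution of size $k$ in $G'$ belongs.
\end{claim}

\section{Expected number of clusters}\label{s:4}

Let $t$ transpose two independent uniformly random points. It acts on pairings by replacing at most two pairs with new ones. Each new pair joins two independent uniformly random vertices. If $G$ is simple, then $tG$ is simple with probability $1-O(d/n)$. On simple pairings, define the symmetric operator
$$Kh(G)=\E_t\big[h(tG)\mathbf 1\{tG\text{ is simple}\}\big].$$
Put $q=2a^2$ and $m=\lceil\ell^3/q\rceil\le d^2\ell^3$. Note that $m/M$ and $d/n$ are both $O(q\ell^{-200})$.

If $G$ and $tG$ are both good, \emph{link} a cluster of $G$ to a cluster of $tG$ when they have a common member. By (G1), each cluster is linked to at most one other. This lifts our chain to pairs $(G,C)$, where $C$ is a cluster of a good $G$. The lifted chain follows the links, and it is killed when $tG$ is not simple, $tG$ is bad, or $C$ has no link. Its transition operator $\tilde K$ is symmetric for the inner product $\langle y,y'\rangle=\E\sum_Cy(G,C)y'(G,C)$.

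Until the end of Section~\ref{s:lad}, fix $k\ge k_1$ with $\E Z_k\ge1/n$. Then $k\le k_0+r$. All estimates will be uniform in $k$. Write $Z=Z_k$, and let $z(G,C)$ be the indicator that $C$ has height at least $k$. Thus $\|z\|^2$ differs negligibly from $\E Z$.

\subsection{Clusters are short-lived}

\begin{lemma}\label{lm:decay}
For $0\le s\le m$, we have $\|\tilde K^sz\|^2\le e^{-(2-o(1))qs}\,\E Z$.
\end{lemma}

\begin{proof}
Choose an even $N$ such that $x:=qN\sim\kappa\sqrt{\ln d}$. We will show that the expected number of clusters of $G_0\sim G_{n,d}$ that survive $N$ steps is at most $e^{-(1-o(1))x}$. This number bounds $\langle z,\tilde K^Nz\rangle=\|\tilde K^{N/2}z\|^2$. The lemma then follows, because $\|\tilde K^sz\|^2$ is log-convex in $s$ by the spectral theorem, $m\le N/2$, and $\ell=o(x)$.

Let $G_0,G_1,\dots$ be the trajectory of pairings, run without killing. Fix a set $\tau$ of size $(1+o(1))\kappa$ that spans $O(\kappa)$ edges in $G_0$, and let $Y_s$ be the number of edges it spans in $G_s$. In one step, $Y_s$ changes by at most $1$. It increases with probability at most $(1+o(1))q$. While $Y_s\le10x$, it increases with probability $(1+o(1))q$ and decreases with probability at most $4Y_s/M=O(q/\sqrt{\ln d})$. A binomial tail bound gives
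\begin{equation}\label{eq:up}
\Pb\Big(\max_{s\le N}Y_s\ge10x\Big)\le e^{-10x}.
\end{equation}
For $\lambda=\frac14\ln\ln d$, the process $\exp(-\lambda Y_s+(1-o(1))qs)$, stopped when $Y_s$ reaches $10x$, is a supermartingale. Since $\lambda\kappa=o(x)$, we get, for every constant $C'$,
\begin{equation}\label{eq:down}
\Pb(Y_N\le C'\kappa)\le e^{-(1-o(1))x}.
\end{equation}

For a surviving cluster, choose a member $\sigma_s$ of size $k_0$ at each time $s$. Then $|\sigma_s\triangle\sigma_{s+1}|\le2r$. Put $j_0=\kappa(\ln d)^{-1/4}$.

\paragraph{Case 1: $|\sigma_0\setminus\sigma_N|\le j_0$.} The set $\tau=\sigma_0\cap\sigma_N$ is a solution in $G_N$. We sum \eqref{eq:down} over the solutions $\sigma_0$ and their subsets $\tau$. The expected number of clusters in this case is at most $e^{O(\rho\ell)}2^{k_0}e^{-(1-o(1))x}=e^{-(1-o(1))x}$.

\paragraph{Case 2: $|\sigma_0\setminus\sigma_N|>j_0$.} At some time $s$, we have $j:=|\sigma_0\setminus\sigma_s|\in[j_0,2j_0]$. Simple trajectories are reversible. So, by \eqref{eq:up}, except with probability $Ne^{O(\rho\ell)-10x}$, every solution of size $k_0$ at any time of a simple trajectory spans at most $10x$ edges in $G_0$. By Claim~\ref{cl:prob}, the probability that $G_0$ contains a solution $\sigma_0$ and such a sparse set $\sigma_s$, for a given $j$, is at most
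$$e^{O(\rho\ell)}\binom{k_0}j\binom nj\,d^{-(2-o(1))j}\sum_{b\le10x}\frac{(p\kappa^2)^b}{b!}\le d^{-j/2}e^{O(x\ln\ln d)}\le e^{-10x}.$$
Hence Case 2 occurs with probability at most $e^{-9x}$. By Cauchy--Schwarz and Claim~\ref{cl:good}, it contributes at most $e^{-4x}$.
\end{proof}

\subsection{Consecutive heights}

\begin{lemma}\label{lm:ratio}
$\E Z_{k+1}=o(\E Z_k)$.
\end{lemma}

\begin{proof}
We compare two bounds on $\langle z,\tilde Kz\rangle$. By Lemma~\ref{lm:decay}, it is at most $\|z\|\|\tilde Kz\|\le(1-q+o(q))\E Z_k$.

For a lower bound, note that $tG$ fails to be simple with probability $o(q)$, and that bad graphs contribute negligibly. A cluster of height $k$ keeps height at least $k$ unless a new edge falls inside a fixed member of size $k$. This has probability at most $(1+o(1))q$. For a higher cluster, fix a member of size $k+1$. One new edge inside it costs at most one vertex. Two new edges fall inside it only if both old edges were inside it, which has probability $O((\kappa/M)^2)=o(q)$. Therefore
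$$\langle z,\tilde Kz\rangle\ge\E Z_k-q(\E Z_k-\E Z_{k+1})-o(q)\E Z_k ,$$
and the lemma follows.
\end{proof}

\section{Variance and the proof of Theorem~\ref{th:main}}\label{s:5}

For $s\le m$, let $h_s=K^sZ$. It depends only on the isomorphism type of the underlying graph, and $\E h_s^2\le\E Z^2$. Let $\pi$ denote a sequence of $s$ independent random transpositions, and let $\pi G$ be the result of applying them to $G$. The points occurring in $\pi$ are \emph{marked}.

A cluster $C$ of a good $G$ is \emph{alive} for $\pi$ if the whole trajectory is simple and $\pi G$ has a solution of size $k$ belonging to $C$. Let $h_{s,C}$ be the probability of this event. Since $m=o(\rho)$, Claim~\ref{cl:belong} gives $h_s(G)=\sum_Ch_{s,C}$. Put $\Psi_s(G)=\sum_Ch_{s,C}^2$ for good $G$, and $\Psi_s=h_s^2$ for bad $G$.

If $C$ is alive, then its solution, with the $O(m)$ affected vertices removed, is a solution along the whole trajectory. So $h_{s,C}\le\tilde K^sz(G,C)+\Pb(\text{a bad graph is visited}\mid G)$. By Lemma~\ref{lm:decay}, up to a negligible term,
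\begin{equation}\label{eq:psi}
\E\Psi_s\le2e^{-qs}\,\E Z .
\end{equation}

\subsection{The cost of smoothing}

\begin{lemma}\label{lm:smooth}
$\E Z^2-\E h_m^2=O(\E Z)+o(\E Z^2)$.
\end{lemma}

\begin{proof}
Fix $s<m$ and write $h=h_s$. Since $1-K^2\le2(1-K)$,
$$\E h_s^2-\E h_{s+1}^2\le2\,\E\big[(h(G)-h(tG))_+^2;\ tG\text{ is simple}\big]+O(d/n)\E Z^2 .$$
Let $G$ be good and let $C$ be alive for $\pi$, with a chosen solution $\sigma$. Let $U$ consist of the ends of the pairs of $G$ that contain a marked point, so that $|U|\le4m$. Call $t$ \emph{harmful} for $(\pi,C)$ if one of the pairs it changes contains a marked point, or if a new pair lies inside $\sigma\cup U$. Suppose that $t$ is not harmful and $tG$ is simple. Then the trajectory of $tG$ under $\pi$ is simple, and $\sigma$ is a solution at its end. Hence
$$(h(G)-h(tG))_+\le\E_\pi\#\{C:\ C\text{ is alive and }t\text{ is harmful for }(\pi,C)\}.$$

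We square this, using independent $\pi,\pi'$, and average over $t$. For a given $(\pi,C)$, harm has probability $O(q)$. For $C\ne C'$, the sets $\sigma\cup U$ and $\sigma'\cup U'$ share $O(r)$ vertices. If $t$ is harmful for both $(\pi,C)$ and $(\pi',C')$, there are three possibilities:
\begin{itemize}
\item a changed pair contains a marked point, which has probability $O(m/M)$;
\item one new pair lies inside both sets, which has probability $O((r/n)^2)$;
\item each set contains one new pair, so both old pairs lie inside their union; by (G2), this has probability $O(a^4)$.
\end{itemize}
Thus $\E h_s^2-\E h_{s+1}^2=O(q)(\E\Psi_s+\ell^{-200}\E Z^2)$, up to a negligible term. It remains to sum over $s<m$ and use \eqref{eq:psi}.
\end{proof}

\subsection{Ladders}\label{s:lad}

A \emph{template} of length $i$ consists of the two paths $u_0\dots u_i$ and $v_0\dots v_i$, with at most one addition. The addition is either an \emph{extra edge} from $u_i$ or $v_i$ to another of these vertices, or an \emph{extra vertex} joined to $u_i$ and $v_i$ by two extra edges. A \emph{copy} of the template is an embedding into $G$ in which the two paths form a ladder $L$.

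\begin{lemma}\label{lm:template}
For a template of length $i\le\ell+1$ with $\nu$ vertices and $b$ edges,
$$\E\sum_{\text{copies}}(\partial_Lh_m)^2\le n^\nu\Big(\frac dn\Big)^b\Big(\frac{1}{d\,\ell^{40}}\Big)^{i+1}\E Z^2+e^{-\ell^2}\E Z .$$
\end{lemma}

\begin{proof}
We work with pairings. A \emph{placement} assigns a vertex to every template vertex, and a point of that vertex to every end of a template edge. There are $n^\nu d^{2b}$ placements, and each copy corresponds to one of them. Let $Q$ be its vertex set. The pairing $G_T$ is obtained by re-pairing the four points of each rung in $T$. The pairs of $G_T$ formed by the points of the placement are \emph{pinned}.

Bad graphs $G$ contribute negligibly, so let $G$ be good. Let $y_C^\pi(T)$ be the indicator that the trajectory of $G_T$ under $\pi$ is simple and $\pi G_T$ has a solution of size $k$ belonging to the cluster $C$ of $G$. By Claim~\ref{cl:belong},
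$$\partial_Lh_m=\sum_C\partial_C,\qquad\text{where }\ \partial_C=\E_\pi\sum_T(-1)^{|T|}y^\pi_C(T).$$
The same claim gives $\sum_C\partial_C^2\le2^i\sum_T\Psi_m(G_T)$. For a fixed placement and fixed $T$, the map $G\mapsto G_T$ is injective. So, by \eqref{eq:psi}, the diagonal terms contribute at most $n^{O(\ell)}e^{-\ell^3}\E Z$.

Call $C$ \emph{active} for $\pi$ if $\sum_T(-1)^{|T|}y_C^\pi(T)\ne0$. Then
\begin{equation}\label{eq:off}
\sum_{C\ne C'}|\partial_C\partial_{C'}|\le4^i\,\E_{\pi,\pi'}\#\{(C,C'):\ C\ne C',\ C\text{ is active for }\pi,\ C'\text{ is active for }\pi'\}.
\end{equation}
Fix $\pi$ and $\pi'$, and regard the points of both as marked. We count the active pairs in four steps.

\paragraph{Step 1: an active cluster visits the whole ladder.}
Call $\{u_j,v_j\}$ the $j$-th \emph{level}, for $0\le j\le i$. The extra vertex, if there is one, is an additional level. A ladder level is \emph{marked} if it is incident with a rung or an extra edge that uses a marked point. Let $U$ be the set of vertices that carry a marked point or are joined to a marked point by a non-pinned pair. Let $J_0$ consist of the additional level, the marked levels, and the levels meeting $U$.

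At a vertex of a level outside $J_0$, no edge changes along the trajectory of $G_T$. So the simplicity of the trajectory depends only on the rungs whose two levels are in $J_0$.

For a set of levels $J\supseteq J_0$, let $H(J,T)$ be obtained from $\pi G_T$ by deleting the images of all pinned pairs that meet a level outside $J$. Fix a linear order on the $k$-subsets of $[n]$, and run the following process for $g=0,1,\dots$. Let $\tau_g$ be the first solution of size $k$ in $H(J_g,T)$ that belongs to $C$. If there is none, or if $\tau_g$ meets no level outside $J_g$, stop. Otherwise, obtain $J_{g+1}$ by adding the first such level that $\tau_g$ meets.

Suppose the process stops at $J_g$. If $\tau_g$ does not exist, then $y_C^\pi(T)=0$ by monotonicity. Otherwise $\tau_g$ is a solution in $\pi G_T$, since every deleted pair has an end outside $\tau_g$. In both cases, the run and the value $y_C^\pi(T)$ depend only on the rungs with both levels in $J_g$. The runs therefore partition the set of all $T$ into subcubes on which $y_C^\pi$ is constant. If $J_g$ misses a level, its subcube has positive dimension and contributes zero to the alternating sum.

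Hence, for an active $C$, there is a $T$ whose run collects all levels. There is also a $T'$ with $y_C^\pi(T')=1$, and a solution witnessing this. Fix this solution and the sets $\tau_g$ of the run. Do the same for $C'$ and $\pi'$. We have fixed $O(\ell)$ sets of size $k$.

\paragraph{Step 2: removing the pinned pairs.}
For each pinned pair $xy$ of $G$, choose an oriented pair $x^*y^*$ of $G$, and replace these two pairs by $xx^*$ and $yy^*$. Call the vertex of $x^*$ the \emph{decoy} of $x$. We require the $2b$ decoys to be distinct, to have distance at least $2$ from $Q\cup U$, and to avoid the fixed sets from Step~1. These conditions exclude $O(md^2+\ell\kappa d)=o(M)$ oriented pairs. So there are at least $(M/2)^b$ choices.

Let $G^*$ be the resulting pairing. It is simple, and it satisfies (G2) with $1001$ in place of $1000$. Its trajectories under $\pi$ and $\pi'$ are simple. Indeed, for $\pi$, the non-pinned pairs of $G$ create no loops or parallel edges because $y_C^\pi(T')=1$. Each new pair always joins $Q\cup U$ to a decoy that has no other neighbour there.

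For each pairing, fix a maximum family of solutions of size $k$ with pairwise intersections at most $2r$. The witness for $T'$ avoids the decoys, so it is a solution in $\pi G^*$. By Claim~\ref{cl:belong}, the family of $\pi G^*$ has a member $\sigma$ belonging to $C$. Similarly, the family of $\pi'G^*$ has a member $\sigma'$ belonging to $C'$, and $|\sigma\cap\sigma'|\le2r$.

The placement and the triple $(G^*,\sigma,\sigma')$ determine $G$, the decoys, $C$ and $C'$. By Cauchy--Schwarz, the number of triples is at most $\E Z^2$ times the number of simple pairings. So the expectation over $G$ of the number of copies with an active pair $(C,C')$, counted with multiplicity, is at most
\begin{equation}\label{eq:unpin}
(2/M)^b\,n^\nu d^{2b}\,P\cdot\E Z^2 .
\end{equation}
Here $P=P(\pi,\pi')$ is the maximum, over the triples, of the probability that a uniformly random placement arises in this way.

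\paragraph{Step 3: revealing the levels.}
Fix the triple. A placement now determines its decoys through $G^*$. The \emph{extension} of a level consists of its vertices and the decoys of their points. Let $U^*$ be the set of ends of the pairs of $G^*$ that contain a marked point. Then $U\subseteq U^*$ and $|U^*|\le r$.

Suppose that the placement arises in Step~2. We reveal its levels, with their points, in the following order. First reveal the additional level and the marked levels. Next reveal the other levels of $J_0$; each of them meets $U^*$. Then perform the following stage for each $g$ for which the run of Step~1 adds a level.

Let $S$ be the first $k$-set with these three properties:
\begin{itemize}
\item $|S\triangle\sigma|\le2r$;
\item $S$ avoids the decoys of the levels revealed so far;
\item $S$ is a solution in $\pi G^*$ together with the images of those pinned pairs of $G_T$ that have both ends in levels of $J_g$.
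\end{itemize}
It exists, since $\tau_g$ is a candidate. If $S$ meets the extension of an unrevealed level, reveal that level and recompute $S$. Otherwise end the stage.

At the end of the stage, $S$ avoids all decoys. Off the decoys, the multigraph just used coincides with $H(J_g,T)$. By Claim~\ref{cl:belong} and the choice of $\tau_g$, we get $S=\tau_g$. Thus all levels of $J_{g+1}$ have been revealed, and eventually all levels are.

The \emph{pattern} of this procedure records $T$, the marked levels, the chain $(J_g)$, the order of revealing, and the stage at which each level is revealed. There are $(O(\ell^3))^{i+1}$ patterns. Given the pattern, the extension of each unmarked ladder level $j$ meets $\sigma\cup Y_j$. Here $Y_j$ is $U^*$ or $S\setminus\sigma$, so it has size at most $2r$ and is determined by the levels revealed earlier.

The same procedure for $C'$ gives a second pattern, a second order and sets $Y_j'$. The extension of level $j$ then meets $\sigma'\cup Y'_j$.

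\paragraph{Step 4: the probability of a pair of patterns.}
In a uniformly random placement, the levels are independent. An extension consists of at most $8$ vertices, each uniformly distributed. So it meets a given set of size $O(\kappa)$ with probability $O(a)$, and a given set of size $O(r)$ with probability $O(a\ell^{-100})$.

It also meets both $\sigma$ and $\sigma'$ with probability $O(a\ell^{-100})$. Indeed, $|\sigma\cap\sigma'|\le2r$, so it suffices to show that two specified vertices of the extension both lie in $A=\sigma\cup\sigma'$ with probability $O(a^2)$. For independent vertices this is clear. For a vertex and its decoy, the probability is $2|E(G^*[A])|/M=O(a^2)$ by (G2).

For two decoys of one vertex, the probability is $\sum_v\deg(v,A)^2/(nd^2)$. By (G2), the $\lfloor\kappa\rfloor$ largest values of $\deg(v,A)$ sum to $O(\kappa\ln d)$, so all other values are $O(\ln d)$. Hence $\sum_v\deg(v,A)^2=O(\kappa d\ln d)$, and the probability is again $O(a^2)$.

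The extension of each unmarked ladder level meets $Y_j$, or meets $Y_j'$, or meets both $\sigma$ and $\sigma'$. Specify which alternative holds for each level; there are at most $3^{i+1}$ ways. If we expose the levels in the first order, the second alternative costs a factor $O(a)$ and the other two cost $O(a\ell^{-100})$. In the second order, the first alternative costs $O(a)$ and the other two cost $O(a\ell^{-100})$. Taking the geometric mean of the two bounds, every unmarked level costs $O(a\ell^{-50})$.

Finally, suppose that the patterns have $j$ marked levels. The probability that these levels are marked does not depend on the triple. It requires at least $j/2$ distinct points of the placement to be marked. Averaged over $\pi$ and $\pi'$, it is at most $2^{2b}(4m/M)^{j/2}\le2^{2b}(a\ell^{-50})^j$. Since $b\le2i+2$ and $a\le\ell/d$, we conclude that
$$\E_{\pi,\pi'}P\le\big(O(\ell^6\cdot a\ell^{-50})\big)^{i+1}\le\big(O(\ell^{-43}/d)\big)^{i+1}.$$
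Together with \eqref{eq:off} and \eqref{eq:unpin}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lm:var}
$\Var h_m=o(\E Z^2)+o(\E Z)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th:ladder} with $I=\lceil\ell\rceil$. The template without additions has $\nu=2I+2$ and $b=2I$. So Lemma~\ref{lm:template} gives
$$\frac{A_I}{nd^I}\le\frac nd\,\ell^{-40(I+1)}\E Z^2+e^{-\ell^2}\E Z .$$
An exceptional ladder of length $i$ extends either to a copy of one of $O(i)$ templates with an extra edge, or to more than $d/2$ copies of the template with an extra vertex. Compared with the plain template, these cases gain factors $O(i)\,d/n$ and $(2/d)\,n\,(d/n)^2=2d/n$. Hence
$$\frac{B_i}{nd^i}\le O(i)\big(\ell^{-40(i+1)}\E Z^2+e^{-\ell^2}\E Z\big),$$
and it remains to sum over $i$.
\end{proof}

\subsection{Proofs of Theorem~\ref{th:main} and Corollary~\ref{cor}}

We have $0\le\E h_m\le\E Z$. So Lemmas~\ref{lm:smooth} and~\ref{lm:var} give, for every $k\ge k_1$ with $\E Z_k\ge1/n$,
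\begin{equation}\label{eq:final}
\E Z_k^2\le(1+o(1))(\E Z_k)^2+O(\E Z_k).
\end{equation}
By Lemma~\ref{lm:ratio}, there is $\varepsilon=\varepsilon(n)\to0$, with $\varepsilon\ge1/n$, such that $\E Z_{k+1}\le\varepsilon\,\E Z_k$ for all these $k$. Let $f$ be the largest integer with $\E Z_f\ge\varepsilon^{-1/2}$. By Claim~\ref{cl:good}, $k_1\le f\le k_0+r$, so $f\sim\kappa$. By \eqref{eq:final},
$$\Pb\big(X_{\cP}(G_{n,d})\ge f\big)=\Pb(Z_f>0)\ge\frac{(\E Z_f)^2}{\E Z_f^2}\to1 .$$
On the other hand, $\E Z_{f+1}<\varepsilon^{-1/2}$, and therefore $\E Z_{f+2}\le\max\{\varepsilon^{1/2},1/n\}\to0$. By Markov's inequality, whp $X_{\cP}(G_{n,d})\le f+1$. This proves Theorem~\ref{th:main}.

For the corollary, note that $f=k_0+o(n/d)$ and $\mu_{k_0}=e^{o(k_0)}$. If $\Lambda_k=(ckp/e)^ke^{o(k)}$ for $k\sim\kappa$, it follows that $cnp\,e^{-pk_0/2}\to1$. This means that $f=\frac{2n}{d}(\ln(cd)+o(1))$.

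The total weight of all forests on $[k]$ lies between $k^{k-2}p^{k-1}$ and $(kp+1)^{k-1}$. By Claim~\ref{cl:tame}, applied to the class of forests, $c=e$ for type (b).

For maximum degree at most $\Delta$, it is proved in \cite{AKZ} that there are $\Theta((a_\Delta/e)^kk^{k-2})$ trees on $[k]$, and at most $C^j(a_\Delta/e)^k\binom{k-1}{j-1}k^{k-j}$ forests with $j$ components, where $C=C(\Delta)$. Since $kp\to\infty$, these bounds give $c=a_\Delta$. \qed

\begin{thebibliography}{99}\small
\bibitem{AK} M. Akhmejanova, V. Kozhevnikov, Two-point concentration for graph classes admitting sparse vertex deletion, arXiv:2611.00437.
\bibitem{AKZ} M. Akhmejanova, V. Kozhevnikov, M. Zhukovskii, Maximum induced trees and forests of bounded degree in random graphs, arXiv preprint (2024).
\bibitem{AST} N. Alon, P. Seymour, R. Thomas, A separator theorem for nonplanar graphs, J. Amer. Math. Soc. 3 (1990).
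\bibitem{BWZ} S. Bau, N. Wormald, S. Zhou, Decycling numbers of random regular graphs, Random Structures Algorithms 21 (2002).
\bibitem{BH} T. Bohman, J. Hofstad, Two-point concentration of the independence number of the random graph, Forum Math. Sigma 12 (2024).
\bibitem{BH2} T. Bohman, J. Hofstad, A note on two-point concentration of the independence number of $G_{n,m}$, arXiv:2410.05420.
\bibitem{BE} B. Bollob\'as, P. Erd\H{o}s, Cliques in random graphs, Math. Proc. Cambridge Philos. Soc. 80 (1976).
\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra, G. Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity, J. Funct. Anal. 232 (2006).
\bibitem{Ch} S. Chatterjee, Superconcentration and Related Topics, Springer, 2014.
\bibitem{CE} A. Coja-Oghlan, C. Efthymiou, On independent sets in random graphs, Random Structures Algorithms 47 (2015).
\bibitem{CFRR} C. Cooper, A. Frieze, B. Reed, O. Riordan, Random regular graphs of non-constant degree: independence and chromatic number, Combin. Probab. Comput. 11 (2002).
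\bibitem{DSS} J. Ding, A. Sly, N. Sun, Maximum independent sets on random regular graphs, Acta Math. 217 (2016).
\bibitem{EP} P. Erd\H{o}s, Z. Palka, Trees in random graphs, Discrete Math. 46 (1983).
\bibitem{FL} A. Frieze, T. {\L}uczak, On the independence and chromatic numbers of random regular graphs, J. Combin. Theory Ser. B 54 (1992).
\bibitem{GS} D. Gamarnik, M. Sudan, Limits of local algorithms over sparse random graphs, Ann. Probab. 45 (2017).
\bibitem{HPT} P. Haxell, O. Pikhurko, A. Thomason, Maximum acyclic and fragmented sets in regular graphs, J. Graph Theory 57 (2008).
\bibitem{H} J. Hofstad, Concentration of the largest induced tree size of $G_{n,p}$ around the standard expectation threshold, arXiv:2603.03076.
\bibitem{HW} C. Hoppen, N. Wormald, Induced forests in regular graphs with large girth, Combin. Probab. Comput. 17 (2008).
\bibitem{HS} B. Huang, M. Sellke, Strong low degree hardness for stable local optima in spin glasses, arXiv preprint (2025).
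\bibitem{KSZ} D. Kamaldinov, A. Skorkin, M. Zhukovskii, Maximum sparse induced subgraphs of the binomial random graph with given number of edges, Discrete Math. 344 (2021).
\bibitem{KZ} M. Krivoshapko, M. Zhukovskii, Maximum induced forests in random graphs, Discrete Appl. Math. 305 (2021).
\bibitem{LT} R. Lipton, R. Tarjan, Applications of a planar separator theorem, SIAM J. Comput. 9 (1980).
\bibitem{Mad} W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, Math. Ann. 174 (1967).
\bibitem{Mat} D. Matula, The largest clique size in a random graph, technical report, Southern Methodist University, 1976.
\bibitem{Tay} R. Taylor, Constrained switchings in graphs, Combinatorial Mathematics VIII, Springer, 1981.
\bibitem{TY} K. Tikhomirov, P. Youssef, Sharp Poincar\'e and log-Sobolev inequalities for the switch chain on regular bipartite graphs, Probab. Theory Related Fields 185 (2023).
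\bibitem{IR} The independence ratio of random regular graphs and the limits of factors of iid, arXiv:2612.51040.
\end{thebibliography}

\end{document}
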